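\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eop}{\hfill\rule{6pt}{10pt}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Prob}{{\rm Prob}}

\begin{document}
\title{A Gaussian Bound on the Conductance at the Spin Quantum Hall Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sample-to-sample distribution of the Landauer conductance $g$ in the SU$(2)$ network model of the spin quantum Hall transition. It is an old question whether the high moments of $g$ at an Anderson transition remain bounded as the sample grows. We prove that for this transition they do: in a sample of length $L$ and width $M$, the probability that $g\geq2k$ is at most $\exp(-ck^2L/M)$ as soon as $k\geq M/(cL)$, where $c$ is an absolute constant. This excludes both power-law and log-normal tails. We also show that the $k$th Lyapunov exponent of a cylinder is at least of order $k/M$, and that wide critical samples obey Ohm's law, up to constant factors, with probability exponentially close to one. These results follow from an exact identity, valid on any graph with two incoming and two outgoing edges at each node, which extends the classical formula for the mean conductance to every elementary symmetric function of the transmission eigenvalues.
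\end{abstract}
\maketitle

\section{Introduction}

At an Anderson transition the conductance $g$ of a large sample of fixed shape is expected to have a distribution which does not depend on its size. The behaviour of this distribution at large $g$ has been in question since the work of Altshuler, Kravtsov and Lerner\cite{AKL}. They found, in an expansion about two dimensions, that sufficiently high cumulants of $g$ grow with the size of the sample, and they associated this with log-normal tails. Shapiro\cite{Shapiro} argued that such cumulants are consistent with a limiting critical distribution whose tail is a power law. Numerical work in three dimensions has not found such a tail\cite{Markos}, and the distribution at the integer quantum Hall transition has also been studied numerically\cite{WJL,CF}. However, simulations cannot exclude an effect which is due to very rare samples. We know of no Anderson transition on a Euclidean lattice for which the question has been decided.

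The spin quantum Hall transition is a natural place to ask it. This transition is described by a version\cite{Kag} of the Chalker-Coddington network\cite{CC} in which the random phases are replaced by random SU(2) matrices. Gruzberg, Ludwig and Read\cite{GLR} showed that its mean conductance is twice the mean number of hulls which connect the two contacts in a bond percolation problem. Beamond, Cardy and Chalker\cite{BCC} and Cardy\cite{Cardy} extended this correspondence to general graphs.

These results concern the first moment of $g$, and give only the bound $\Prob(g\geq x)=O(1/x)$. The $n$th moment involves $2n$ Green functions. Mirlin, Evers and Mildenberger\cite{MEM} found that the correspondence extends to certain products of two and three Green functions, but not to general products of higher order. No classical formula is known even for the variance of $g$.

In this paper we bound all the moments without computing any of them. The conductance is twice the sum of the transmission eigenvalues $T_j$. We show that the mean of the $k$th elementary symmetric function of the $T_j$ is classical for every $k$: it is the mean of $\binom Nk$, where $N$ is the number of connecting hulls. It follows that $g/2$ is dominated by $N$ in the convex order. Since $N$ has a Gaussian tail, the tail of $g$ is at most Gaussian, uniformly in the size of the sample. This answers the question for the spin quantum Hall transition. The same identity gives a linear lower bound on the whole Lyapunov spectrum of a cylinder. For comparison, Asch, Bourget and Joye\cite{ABJ} proved that the exponents of the U(1) network are simple and non-zero, while the formula for the mean conductance controls only the smallest exponent of the SU(2) network.

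Three earlier ideas enter. The fact that only three singlet states survive the average on each edge is due to Gruzberg et al\cite{GLR}, and appears in path integral form as Lemma~1 of Cardy\cite{Cardy}. The closest precedent for a classical formula at arbitrary order is the work of Karcher, Gruzberg and Mirlin\cite{KGM}, who related antisymmetrised products of wave functions to percolation probabilities involving several hulls. The Gaussian bound on the number of crossings in planar percolation is due to Aizenman\cite{Aiz}; we prove the version which we need.

Our results are for zero energy and for the SU(2) model, and so do not contradict the calculations of \cite{AKL,Shapiro}, which concern other transitions. We prove lower bounds of the same Gaussian order for the symmetric functions, but not for the tail of $g$ itself. Nor do we prove that the limiting distribution is unique.

The paper is arranged as follows. Sec.~II describes the model and states the results, Theorems 1 to 4. In Sec.~III we write the minors of the scattering matrix as matrix elements in a Fock space, and average them at a single node. In Sec.~IV this is used to reduce the whole network to classical trails, which proves Theorem~1. Sec.~V contains the percolation estimates and the proofs of the other theorems. The Appendix collects some facts about quaternionic matrices.

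\section{The model and the main results.}

Let $\cal G$ be a finite directed graph in which every node has two incoming and two outgoing edges. An edge is \emph{internal} if both its ends are attached to nodes, and \emph{external} if only one is. We call the four edge ends at a node its \emph{ports}. The amplitude at each port is a vector in $\mathbb C^2$.

Each node $v$ has a fixed matrix $S_v\in{\rm O}(2)$, whose columns and rows are labelled by the incoming and outgoing ports. We write $p_v=(S_v)_{11}^2=(S_v)_{22}^2$. Let $K={\rm SU}(2)\times{\rm SU}(2)$, regarded as a group of block diagonal $4\times4$ matrices. The incoming amplitudes at $v$ are mapped to the outgoing ones by
\begin{equation}\label{node}
V_v=W_v\,(S_v\otimes1_2)\,W_v'\,,
\end{equation}
where all the $W_v$ and $W'_v$ are independent and Haar distributed on $K$. A product of two independent Haar matrices is Haar distributed, so this is the usual model with one random SU(2) matrix on each edge. The matrices on the external edges have no effect on our observables. We denote averages over the disorder by an overline, and probabilities by $\Prob$.

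Identify the two ports of each internal edge, and write the unitary matrix ${\cal V}=\bigoplus_vV_v$ in block form, with the external edges first. For $0\leq z<1$ define
\begin{equation}\label{Sz}
{\cal V}=\begin{pmatrix}D&C\\B&A\end{pmatrix},\qquad
{\cal S}(z)=D+zC(1-zA)^{-1}B\,.
\end{equation}
If $\psi=(1-zA)^{-1}Ba$, then $\cal V$ maps $(a,z\psi)$ to $({\cal S}(z)a,\psi)$. Hence $|{\cal S}(z)a|^2=|a|^2-(1-z^2)|\psi|^2$, and ${\cal S}(z)$ is a contraction. Being bounded and rational in $z$, it has a limit $\cal S$ as $z\to1$. This is the scattering matrix of the network.

For sets $I$ and $J$ of incoming and outgoing external edges, let ${\cal S}_{J,I}$ be the corresponding $2|J|\times2|I|$ complex submatrix. Fix two such sets $\cal I$ and $\cal J$ as the contacts, and put $t={\cal S}_{{\cal J},{\cal I}}$. The eigenvalues of $t^\dag t$ come in equal pairs (see the Appendix). Taking one from each pair, we list them as $1\geq T_1\geq T_2\geq\ldots\geq0$. The conductance and the elementary symmetric functions are
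\begin{equation}
g=\Tr t^\dag t=2\sum_jT_j\,,\qquad
e_k(T)=\sum_{j_1<\ldots<j_k}T_{j_1}\cdots T_{j_k}\,.
\end{equation}

The classical problem is the following. Independently at each node, join incoming port $j$ to outgoing port $j$, for $j=1,2$, with probability $p_v$; otherwise join the ports in the other way. This resolves $\cal G$ into closed and open \emph{trails}. The open trails define a bijection $\pi$ from the incoming to the outgoing external edges. Let $N=|\pi({\cal I})\cap{\cal J}|$ be the number of trails which connect the contacts. We use $\mathbb P$ and $\mathbb E$ for classical probabilities and expectations.

\medskip
\noindent{\bf Theorem 1.} {\it On any such graph, if $|I|=|J|$ then
\begin{equation}\label{minor}
\overline{\det{\cal S}_{J,I}}=\mathbb P\big(\pi(I)=J\big)\,.
\end{equation}
For every $k$ and every complex $\lambda$,
\begin{equation}\label{fcs}
\overline{e_k(T)}=\mathbb E\binom Nk\,,\qquad
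\overline{\prod_j(1+\lambda T_j)}=\mathbb E\,(1+\lambda)^N\,.
\end{equation}
For every convex function $\phi$ on the real line,
\begin{equation}\label{convex}
\overline{\phi(g/2)}\leq\mathbb E\,\phi(N)\,.
\end{equation}}

The case $k=1$ is the known formula for the mean conductance\cite{GLR,BCC,Cardy}. The product in (\ref{fcs}) is the generating function of Levitov and Lesovik\cite{LL} for the number of transmitted particles, with one attempt for each $T_j$. Thus the disorder-averaged counting statistics are exactly classical. At second order this gives the sum rule
\begin{equation}
{\rm Var}\,(g/2)+\overline{\sum_jT_j(1-T_j)}={\rm Var}\,N\,,
\end{equation}
in which only the sum of the conductance fluctuations and the shot noise is determined.

We now specialise to the network for the spin quantum Hall transition, on a cylinder of length $L\geq1$ and circumference $M\geq3$. Take the square lattice with sites $\{0,\ldots,L\}\times\mathbb Z_M$, omitting the vertical bonds in columns $0$ and $L$. Its plaquettes are centred at the points $(x+\frac12,y+\frac12)$ with $0\leq x<L$. The graph $\cal G$ has a node at the midpoint of each bond. It has an edge $(s,f)$ for each site $s$ and each plaquette $f$ with a corner at $s$, directed anticlockwise around $s$.

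Consider a bond from $s$ to $s'$, with the plaquette $f$ on its right and $f'$ on its left. The incoming edges at its node are $(s,f)$ and $(s',f')$, and the two resolutions are
\begin{equation}\label{res}
\begin{array}{lll}
\mbox{open bond:}\quad&(s,f)\to(s',f)\,,\quad&(s',f')\to(s,f')\,;\\
\mbox{closed bond:}&(s,f)\to(s,f')\,,&(s',f')\to(s',f)\,.
\end{array}
\end{equation}
We label the ports so that the first has probability $p_v$. The contact $\cal I$ consists of the $M$ incoming edges at column $0$, and $\cal J$ of the $M$ outgoing edges at column $L$.

In what follows we assume that
\begin{equation}\label{half}
\mbox{either $p_v\leq\frac12$ for all $v$, \ or $p_v\geq\frac12$ for all $v$.}
\end{equation}
This includes the homogeneous model $p_v=p$ for every $p$, and in particular the critical point $p=\frac12$. It also includes a critical rectangle with reflecting sides, obtained by setting $p_v=0$ on one row of vertical bonds. Our main result is

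\medskip
\noindent{\bf Theorem 2.} {\it There is an absolute constant $c\in(0,1)$ such that, for all $L$ and $M$ and every integer $k\geq M/(cL)$,
\begin{equation}\label{tail}
\Prob(g\geq2k)\;\leq\;\overline{e_k(T)}\;\leq\;\exp(-ck^2L/M)\,.
\end{equation}
In particular, if $M/L$ is bounded, then each moment and each cumulant of $g$ is bounded independently of the size of the sample.}
\medskip

For long cylinders, define $\gamma_k=\liminf_{L\to\infty}(2L)^{-1}\ln(1/T_k)$. In the homogeneous model with $0<p<1$ these are the non-negative Lyapunov exponents of the transfer matrix, and $1/\gamma_1$ is the localisation length (see, for example, \cite{Been}).

\medskip
\noindent{\bf Theorem 3.} {\it With probability one, $\gamma_k\geq ck/(2M)$ for all $1\leq k\leq M$.}
\medskip

The last theorem gives bounds in the opposite direction at the critical point.

\medskip
\noindent{\bf Theorem 4.} {\it Let $p_v=\frac12$ for all $v$. There is an absolute constant $C$ such that
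\begin{equation}\label{lower}
\overline{e_k(T)}\geq\exp(-Ck-Ck^2L/M)\qquad(1\leq k\leq M/2)\,.
\end{equation}
Moreover, if $M\geq2L$,
\begin{equation}\label{ohm}
\Prob\left(\frac M{CL}\leq g\leq\frac{CM}L\right)\geq1-2e^{-M/(CL)}\,.
\end{equation}}

Consider critical samples whose size tends to infinity with $M/L$ fixed. By Theorem~2 the distributions of $g$ are tight, and along any convergent subsequence all the moments converge. Every limiting distribution has a tail which is at most Gaussian, and is therefore determined by its moments. By (\ref{lower}) with $k=1$, it is not concentrated at zero.

\section{Fock space representation.}

For a finite-dimensional Hilbert space $H$, let
\begin{equation}
{\cal F}_d(H)=\bigoplus_{a+b=d}\Lambda^aH\otimes\Sym^bH
\end{equation}
be the space of $d$ particles, each of which is either a fermion or a boson. A unitary matrix $V$ on $H$ acts on this space by a unitary operator $\Gamma(V)$. We shall use the decomposition
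\begin{equation}\label{split}
{\cal F}_d(H_1\oplus H_2)=\bigoplus_{m=0}^d{\cal F}_m(H_1)\otimes{\cal F}_{d-m}(H_2)\,,
\end{equation}
which respects the action of block diagonal matrices. Call a function on U(4) \emph{admissible} if it is a uniform limit of finite sums of matrix elements $\langle\alpha|\Gamma(V)|\beta\rangle$ in the spaces ${\cal F}_d(\mathbb C^4)$.

\medskip
\noindent{\bf Lemma 1.} {\it Fix $z<1$, sets $I$ and $J$ of equal size, a node $v$, and the matrices at all the other nodes. Then $\det{\cal S}(z)_{J,I}$ is an admissible function of $V=V_v$.}

\noindent{\it Proof:} By the Schur complement formula,
\begin{equation}\label{ratio}
\det{\cal S}(z)_{J,I}=\frac1{\det(1-zA)}\,
\det\begin{pmatrix}D_{J,I}&-zC_J\\B_I&1-zA\end{pmatrix},
\end{equation}
where $C_J$ and $B_I$ consist of the rows in $J$ and the columns in $I$ respectively. The matrix in the numerator is a sum of two terms. One is independent of $V$. The other is a submatrix of $V$, padded with zeros, with each column multiplied by $1$ or $-z$. The numerator is therefore a linear combination of minors of $V$, including the empty one. These are the matrix elements of the $\Lambda^aV$.

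In the denominator write $A=A_0+EVE'$, where $A_0$ is independent of $V$, and $E$ and $E'$ are the coordinate maps between the ports of $v$ and the internal edges. If $V$ is replaced by $\zeta V$ with $|\zeta|\leq1$, then $\cal V$, and hence $A$, is still a contraction. It follows that $1-zA_0$ is invertible, and that, with $R=zE'(1-zA_0)^{-1}E$,
\begin{equation}
0\neq\det(1-zA_0-z\zeta EVE')=\det(1-zA_0)\,\det(1-\zeta RV)\,.
\end{equation}
Thus $RV$ has spectral radius less than $1$. By compactness this radius is at most some $r<1$ for all $V\in{\rm U}(4)$. In the expansion
\begin{equation}
\frac1{\det(1-RV)}=\sum_{b\geq0}\Tr\big(\Sym^bR\;\Sym^bV\big)
\end{equation}
the $b$th term is bounded by $\binom{b+3}3r^b$, so the series converges uniformly. Multiplying by the numerator gives a uniformly convergent sum of matrix elements of $\Lambda^aV\otimes\Sym^bV$. \eop

\medskip
Only one species of fermion and one of boson are needed here, whatever the size of the minor. This is the reason why every $e_k(T)$ can be treated.

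\subsection*{Average at a single node.}

We first recall the counting of singlets on one edge\cite{GLR,Cardy}.

\medskip
\noindent{\bf Lemma 2.} {\it The space ${\cal F}_d(\mathbb C^2)$ contains a non-zero {\rm SU(2)}-invariant vector only if $d=0$ or $d=2$.}

\noindent{\it Proof:} The space $\Sym^b\mathbb C^2$ is irreducible, with spin $b/2$. The space $\Lambda^a\mathbb C^2$ has spin $0$ for $a=0,2$, and spin $\frac12$ for $a=1$. Their product contains a singlet only if the two spins are equal, that is, if $(a,b)$ is $(0,0)$, $(2,0)$ or $(1,1)$. \eop

\medskip
Let $S_\theta$ be the $2\times2$ rotation through the angle $\theta$. For a function $F$ on U(4), let $\Phi(\theta)$ be the mean of $F\big(W(S_\theta\otimes1_2)W'\big)$ over independent Haar matrices $W,W'\in K$.

\medskip
\noindent{\bf Proposition 1.} {\it If $F$ is admissible, then
\begin{equation}\label{affine}
\Phi(\theta)=\cos^2\theta\;\Phi(0)+\sin^2\theta\;\Phi(\pi/2)\,.
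\end{equation}}

\noindent{\it Proof:} The identity is linear in $F$ and is preserved by uniform limits, so we may take $F(V)=\langle\alpha|\Gamma(V)|\beta\rangle$ with $\alpha,\beta\in{\cal F}_d(\mathbb C^4)$. The averages over $W$ and $W'$ project $\alpha$ and $\beta$ onto the $K$-invariant vectors. We may therefore assume that both are invariant, and then
\begin{equation}
\Phi(\theta)=\langle\alpha|\Gamma(S_\theta\otimes1_2)|\beta\rangle\,.
\end{equation}
Applying (\ref{split}) to the two ports, and then Lemma~2 to each port, we see that this vanishes unless $d=0$, $2$ or $4$.

Now use a different splitting, $\mathbb C^4=H_+\oplus H_-$. Here $H_\pm=n_\pm\otimes\mathbb C^2$, where $n_\pm$ are the eigenvectors of the rotations $S_\theta$ with eigenvalues $e^{\pm i\theta}$. According to (\ref{split}), $\beta=\sum_m\beta_m$, where $\beta_m$ has $m$ particles in $H_+$ and $d-m$ in $H_-$. Hence
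\begin{equation}
\Phi(\theta)=\sum_{m=0}^de^{i(2m-d)\theta}\langle\alpha|\beta_m\rangle\,.
\end{equation}
The matrices $1_2\otimes U$ with $U\in{\rm SU}(2)$ belong to $K$, and they preserve both $H_+$ and $H_-$. Since they fix $\beta$, they fix each $\beta_m$. When $d=4$, the components $\beta_4$ and $\beta_0$ are thus singlets in ${\cal F}_4(H_+)$ and ${\cal F}_4(H_-)$, and by Lemma~2 they vanish. In every case, therefore, $\Phi$ is a linear combination of $1$, $\cos2\theta$ and $\sin2\theta$.

Finally, $S_{-\theta}=\sigma_zS_\theta\sigma_z$ and $\sigma_z\otimes1_2\in K$, so $\Phi$ is even. It is then a combination of $\cos^2\theta$ and $\sin^2\theta$, whose coefficients are its values at $0$ and $\pi/2$. \eop

\section{Reduction to classical trails.}

We now apply Proposition~1 at every node. A reflection in O(2) is a rotation multiplied by $\sigma_z$, and this factor can be absorbed into $W'_v$ in (\ref{node}). We may therefore take $S_v=S_{\theta_v}$, with $\cos^2\theta_v=p_v$.

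\subsection*{Proof of Theorem 1.}

Fix $z<1$ and a node $v$. Average $\det{\cal S}(z)_{J,I}$ first over $W_v$ and $W'_v$, and then over the remaining disorder. By Lemma~1 and Proposition~1, the result is unchanged if $\theta_v$ is replaced by a random angle, equal to $0$ with probability $p_v$ and to $\pi/2$ otherwise. This holds whatever the angles at the other nodes may be, so we can make the replacement at each node in turn.

A network in which every angle is $0$ or $\pi/2$ is a resolution of $\cal G$ into trails, and it occurs with its classical probability. In such a network the closed trails are disconnected from the external edges. The only non-zero $2\times2$ blocks of ${\cal S}(z)$ are in the positions $(\pi(i),i)$. Each is an SU(2) matrix multiplied by $z^{\ell_i}$, where $\ell_i$ is the number of internal edges on the trail starting at $i$. If $\pi(I)\neq J$, the matrix ${\cal S}(z)_{J,I}$ has a zero column. If $\pi(I)=J$, its determinant is $\prod_{i\in I}z^{2\ell_i}$, since a permutation of $2\times2$ blocks is even. Hence
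\begin{equation}
\overline{\det{\cal S}(z)_{J,I}}=\mathbb E\Big[\,{\bf 1}_{\pi(I)=J}\prod_{i\in I}z^{2\ell_i}\Big]\,.
\end{equation}
The minors of a contraction are bounded by $1$. We may therefore let $z\to1$ under the average, which gives (\ref{minor}).

It is shown in the Appendix that, for each realisation of the disorder,
\begin{equation}\label{CB}
e_k(T)=\sum_{|I|=|J|=k}\det{\cal S}_{J,I}\,,
\end{equation}
where $I\subset\cal I$ and $J\subset\cal J$. The number of such pairs with $\pi(I)=J$ is $\binom Nk$. This proves the first identity in (\ref{fcs}). The second follows on multiplying by $\lambda^k$ and summing.

Given the disorder, let $N'$ be a sum of independent Bernoulli variables with means $T_j$. Its conditional generating function is $\prod_j(1+\lambda T_j)$, so by (\ref{fcs}) its unconditional law is that of $N$. Its conditional mean is $g/2$. Jensen's inequality now gives (\ref{convex}). \eop

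\medskip
One consequence will be used below. Take $\phi(x)=\max(x-k+1,0)$, with $k\geq1$ an integer. Then $\phi(x)\geq1$ for $x\geq k$, and $\phi(n)\leq\binom nk$ for every integer $n\geq0$. Thus, on any graph,
\begin{equation}\label{first}
\Prob(g\geq2k)\leq\overline{\phi(g/2)}\leq\mathbb E\,\phi(N)\leq\mathbb E\binom Nk=\overline{e_k(T)}\,.
\end{equation}

\section{Percolation estimates.}

We use three standard facts, all of which may be found in \cite{Grim}. The first two are consequences of the Russo-Seymour-Welsh theorem\cite{Russo,SW} for bond percolation on $\mathbb Z^2$ at $p=\frac12$.

(a) For each $q>0$ there is an integer $A\geq1$ such that, for every $r\geq1$, the segment $\{0\}\times\{1,\ldots,r\}$ is joined to the column $x=Ar$ by an open path with probability at most $q$.

(b) There is a constant $b$ such that a rectangle of length $L$ with $h\geq1$ rows of sites is crossed lengthwise by an open path with probability at least $e^{-b(1+L/h)}$.

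(c) The inequality of van den Berg and Kesten\cite{BK}: for independent bonds, the probability that several increasing events occur on disjoint sets of open bonds is at most the product of their probabilities.

\subsection*{Upper bounds.}

Fix $q=1/(4e)$, let $A$ be given by (a), and put $a=1/(2A)$.

\medskip
\noindent{\bf Lemma 3.} {\it Under the assumption {\rm(\ref{half})}, for every $k\geq1$,
\begin{equation}\label{Ntail}
\mathbb P(N\geq k)\leq\exp(2k-ak^2L/M)\,.
\end{equation}}

\noindent{\it Proof:} Since $N\leq M$, we may assume that $k\leq M$.

Suppose first that all $p_v\leq\frac12$. A trail from $\cal I$ to $\cal J$ is a sequence of pairs $(s,f)$. By (\ref{res}), its sites form a walk along open bonds from column $0$ to column $L$. Also by (\ref{res}), the trails together traverse each bond at most once in each direction. Let $X$ be any set of sites which contains column $0$ and is disjoint from column $L$. Each of the $N$ walks leaves $X$, so at least $N$ open bonds join $X$ to its complement. By Menger's theorem there are $N$ bond-disjoint open paths from column $0$ to column $L$.

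If instead all $p_v\geq\frac12$, apply the same argument to the plaquettes of the trails. These form walks along the duals of closed bonds, across a dual cylinder of length $L-1$. In either case, by monotonicity, it suffices to bound the probability that a cylinder of length $L-1$ has $k$ bond-disjoint open crossings when each bond is open with probability $\frac12$.

Put $r=\lceil M/k\rceil\leq2M/k$, and cut from this cylinder $\lfloor(L-1)/(Ar)\rfloor$ consecutive slabs of length $Ar$. Each crossing of the cylinder contains a crossing of each slab which uses no vertical bond in the two end columns of that slab. With these bonds omitted the slabs are independent, and each must have $k$ bond-disjoint crossings.

Divide the left column of a slab into at most $k$ intervals, each of at most $r$ sites. We claim that a given interval is joined to the right column with probability at most $q$. Lift the interval to $\mathbb Z^2$, and explore its cluster in the slab one bond at a time, always examining a new bond which leads from a site already reached to one not yet reached. Lift this bond so that it starts at the lift of the first site. If it is open, its other end defines the lift of the new site. Different bonds have different lifts, so their states may be read from a single percolation configuration on $\mathbb Z^2$. Lifting preserves the horizontal coordinate, and the claim follows from (a).

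There are at most $\binom{2k-1}k\leq4^k$ ways of choosing how many of the $k$ crossings start in each interval. By (c), a slab has $k$ bond-disjoint crossings with probability at most $(4q)^k=e^{-k}$. Therefore
\begin{equation}
\mathbb P(N\geq k)\leq\exp\Big(-k\Big\lfloor\frac{L-1}{Ar}\Big\rfloor\Big)
\leq\exp\Big(k-\frac{ak^2(L-1)}M\Big)\,,
\end{equation}
and (\ref{Ntail}) follows because $ak^2/M\leq k$. \eop

\subsection*{Proof of Theorems 2 and 3.}

Take $c=a/8$. If $j\geq k\geq M/(cL)$, then $aj^2L/(2M)$ is at least $4j$, and it is also at least $ck^2L/M$. Lemma~3 therefore gives $\mathbb P(N\geq j)\leq e^{-2j}e^{-ck^2L/M}$. Consequently
\begin{equation}
\mathbb E\binom Nk=\sum_{j\geq k}\binom{j-1}{k-1}\mathbb P(N\geq j)
\leq e^{-ck^2L/M}\sum_{j\geq1}2^{j-1}e^{-2j}\leq e^{-ck^2L/M}\,.
\end{equation}
Together with (\ref{first}) this proves (\ref{tail}). The bounds on the moments follow by integrating the tail, and each cumulant is a polynomial in the moments. This proves Theorem~2. \eop

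\medskip
Now fix $M$, $k$ and $0<c'<c$. Since $T_k^k\leq T_1\cdots T_k\leq e_k(T)$, Markov's inequality and (\ref{tail}) give, for all large $L$,
\begin{equation}
\Prob\big(T_k\geq e^{-c'kL/M}\big)\leq e^{-(c-c')k^2L/M}\,.
\end{equation}
This is summable over $L$. By the Borel-Cantelli lemma, $\gamma_k\geq c'k/(2M)$ with probability one. Letting $c'$ increase to $c$ along a sequence proves Theorem~3. \eop

\subsection*{Lower bounds and proof of Theorem 4.}

Draw the edges of $\cal G$ as diagonal segments between the midpoints of the bonds, and cut the picture along the lines $x=\frac14$ and $x=L-\frac14$. On the first of these lines, the incoming edges lie at heights $y-\frac14$ and the outgoing edges at heights $y+\frac14$, for integer $y$. When the corners of the trails are rounded off, no trail crosses an open bond or the dual of a closed bond.

By a \emph{band} of height $2h$ we mean the $h$ rows of plaquettes at heights $y_0+\frac12,\ldots,y_0+h-\frac12$, together with the $h$ rows of sites at heights $y_0+h,\ldots,y_0+2h-1$. Call it \emph{good} if the plaquettes are crossed from end to end by duals of closed bonds, and the sites are crossed from end to end by open bonds. These two events depend on disjoint sets of bonds, as do the events in disjoint bands. At $p=\frac12$ the dual bonds also form a critical percolation, so by (b) a band is good with probability at least $e^{-2b(1+L/h)}$.

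In a good band, choose a self-avoiding crossing of each kind, and extend the dual one horizontally to the two cutting lines. The crossings bound a region which trails can enter or leave only through its left and right sides. Its left side runs upwards from a half-integer height to an integer height, and so contains one more incoming than outgoing edge. At least one trail therefore enters the region on the left and leaves it on the right. Disjoint bands give disjoint regions, so $N$ is at least the number of good bands in any disjoint family.

For $1\leq k\leq M/2$, take $k$ disjoint bands with $h=\lfloor M/2k\rfloor\geq M/(4k)$. Then
\begin{equation}
\overline{e_k(T)}\geq\mathbb P(N\geq k)\geq\exp\big(-2bk(1+4kL/M)\big)\,,
\end{equation}
which is (\ref{lower}).

If $M\geq2L$, take instead $m=\lfloor M/2L\rfloor\geq M/(4L)$ disjoint bands with $h=L$. They are good independently, each with probability at least $\eta=e^{-4b}$. Using (\ref{convex}) with $\phi(x)=e^{-x}$,
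\begin{equation}
\overline{e^{-g/2}}\leq\mathbb E\,e^{-N}\leq\big(1-\eta(1-e^{-1})\big)^m\leq e^{-\eta m/2}\,.
\end{equation}
By Markov's inequality, $\Prob(g\leq\eta m/2)\leq e^{-\eta m/4}$. On the other hand, Theorem~2 with $k=\lceil M/(cL)\rceil\leq2M/(cL)$ gives $\Prob\big(g\geq4M/(cL)\big)\leq e^{-M/(cL)}$. These two bounds give (\ref{ohm}) for a sufficiently large $C$. \eop

\appendix*
\section{Some properties of quaternionic matrices}

Let $\epsilon_n=1_n\otimes i\sigma_y$. This is a real orthogonal matrix with $\epsilon_n^2=-1$. A complex $2m\times2n$ matrix $X$ is \emph{quaternionic} if its complex conjugate is $X^*=\epsilon_mX\epsilon_n^{-1}$, or equivalently if each of its $2\times2$ blocks is a real multiple of an SU(2) matrix. This property is preserved by real linear combinations, products, inverses and limits, and by the selection of block rows and columns. Each $V_v$ is quaternionic, and hence, by (\ref{Sz}), so are $\cal S$ and $t$.

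The singular value decomposition over the quaternions\cite{Zhang} states that $t=u(\Delta\otimes1_2)w$, where $u$ and $w$ are quaternionic and unitary, and $\Delta$ is a rectangular diagonal matrix with non-negative entries. The eigenvalues of $t^\dag t$ therefore come in pairs, and the diagonal entries of $\Delta$ are the $\sqrt{T_j}$.

We now prove (\ref{CB}). Let $n=|{\cal I}|$ and $m=|{\cal J}|$, and let $\chi_{j1},\chi_{j2}$ be the standard basis vectors belonging to edge $j$. Define
\begin{equation}
\omega_n=\sum_{j=1}^n\chi_{j1}\wedge\chi_{j2}\,,\qquad
\Omega_n=\frac{\omega_n^{\wedge k}}{k!}=\sum_{|I|=k}\;\bigwedge_{j\in I}(\chi_{j1}\wedge\chi_{j2})\,.
\end{equation}
The right hand side of (\ref{CB}) is then $\langle\Omega_m|\Lambda^{2k}t|\Omega_n\rangle$.

If $w$ is quaternionic and unitary, then $w^T=\epsilon_nw^\dag\epsilon_n^{-1}$, so that $w\epsilon_nw^T=-\epsilon_n^{-1}=\epsilon_n$. This says that $\Lambda^2w$ fixes $\omega_n$, and hence $\Lambda^{2k}w$ fixes $\Omega_n$. In the same way $\Lambda^{2k}u^\dag$ fixes $\Omega_m$. We may therefore replace $t$ by $\Delta\otimes1_2$. For this matrix the only minors which contribute have $I=J$, and they are equal to $\prod_{j\in I}T_j$. Their sum is $e_k(T)$, as required.

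\end{document}
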